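\documentclass{amsart}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\nt}{\noindent}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Gromov-Witten Invariants and Minimal Models of Abelian Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $X$ be a smooth complex projective variety of dimension $n$ with canonical class $K$, and let $A$ be an ample class. As $t$ grows, the class
$$A_t=A+tK$$
may leave the ample cone. Its ample models $X_t$ are the stages of the minimal model program with scaling of $A$. They are usually singular, and the volume $\vol(A_t)$ is the degree of $A_t$ on $X_t$.

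When $X$ is a GIT quotient, the $X_t$ are typically the quotients for other linearizations. Bertram, Ciocan-Fontanine and Kim \cite{BCK} regard the genus zero Gromov-Witten theory of a quotient as a deformation of its classical integration formula, which is the degree zero term. We show that, for abelian quotients, the Gromov-Witten theory of $X$ also contains the integration formulas of the later quotients $X_t$. They are separated from one another by the eigenvalues of quantum multiplication by $c=-K$.

Fix a lattice $M$ of divisor classes containing $K$, and record curve classes in $M^\vee$. Call an ample class $A\in M_\RR$ {\it very general} if $A\cdot d\ne0$ for all nonzero $d\in M^\vee$. Then
$$\Lambda=\Big\{\sum a_dQ^d\ :\ a_d\in\CC,\ A\cdot d\to+\infty\Big\}$$
is a complete field for the valuation $v(Q^d)=A\cdot d$. Let $\star$ be the small quantum product on $H^{2*}(X)\otimes\Lambda$. Let $e_t$ be the projection onto the generalized eigenspaces of $c\,\star$ whose eigenvalues have valuation $>t$. For a polynomial $g$ in the classes of $M$, put
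$$\langle g\rangle_t=\int_X e_t(g^\star)\in\Lambda,$$
where $g^\star$ is $g$ evaluated with the quantum product. We write $\equiv$ for equality up to terms of positive valuation.

\begin{conjecture}
If $t\ge0$ and $A_t$ is big, then $\langle A_t^n\rangle_t\equiv\vol(A_t)$.
\end{conjecture}

We prove this for abelian quotients of complete intersections, for as long as $A_t$ is big on the ambient variety. Let $P$ be a smooth projective toric variety with $M={\rm Pic}(P)$ of rank $r$. Let $X\subset P$ be a connected complete intersection, of dimension $n\geq1$, of general members of nef classes $E_1,\dots,E_s$. No sign condition is imposed on $K=K_P+\sum E_j$. Let $A$ be very general and ample on $P$, and set
$$t_P=\sup\{t\ :\ A_t\ \mbox{is big on}\ P\}.$$

\begin{theorem}
For all but finitely many $t\in[0,t_P)$, and every homogeneous complex polynomial $g$ of degree $n$,
$$\langle g\rangle_t\equiv\int_{X_t}g.$$
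Conjecture 1 holds for $X$ for every $t\in[0,t_P)$.
\end{theorem}

Thus, if $K$ is pseudo-effective on $P$, the canonical volume of $X$ is the constant term of $\int_Xe_\infty(K^{\star n})$, where $e_\infty$ projects onto the generalized kernel of $c\,\star$.

Let $H_{\rm amb}$ be the image of $H^*(P,\CC)$ in $H^*(X,\CC)$. It is closed under $\star$ (see \cite{Iri1}).

\begin{theorem}
Let $t_1<\dots<t_k$ be the times in $(0,t_P)$ at which the intersection form of $X_t$ on $M$ changes or, if $s\le1$, at which $X_t$ itself changes. Let $\gamma_i\in M^\vee$ be the primitive class with $A_{t_i}\cdot\gamma_i=0$ and $c\cdot\gamma_i>0$. Then $c\,\star$ has at least $c\cdot\gamma_i$ eigenvalues of valuation $t_i$ on $H_{\rm amb}\otimes\Lambda$. In particular
$$k\le\sum_ic\cdot\gamma_i\le\dim H_{\rm amb}\le\binom{n+r}{r}.$$
\end{theorem}

Combined with Martin's integration formula \cite{Mar}, Theorem 1 also computes volumes on a nonabelian quotient from the Gromov-Witten invariants of its abelian counterpart; see (5.3).

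\medskip

\nt {\bf Remarks.} We do not prove Conjecture 1 in general. In particular, we treat neither the range $t\ge t_P$ nor the quantum cohomology of a nonabelian quotient itself. For $s\ge2$ we make no claim about flips that leave the intersection form unchanged. The full conjecture would express the canonical volume through symplectic invariants. The analogous question for the Kodaira dimension of threefolds is studied in \cite{Wu}.

The closest earlier work is that of Gonz\'alez and Woodward \cite{GW}, who decompose the quantum cohomology of a toric orbifold along its minimal model program. Discrepant toric wall-crossings are treated in \cite{AS} and \cite{Iri2}; see also \cite{BGKM} on complete intersections. The wall-crossing results compare the theories of smooth stacks. Here $X_t$ need not be an orbifold, and we use no Gromov-Witten theory of $X_t$.

Sums of toric integrals over all degrees, as in \S4, come from \cite{MP}, \cite{BM} and \cite{SV}. The normalization of the $I$-function in \S3 follows \cite{CG} and \cite{CFK}. For hypersurfaces, the construction of minimal models in (2.3) goes back to Ishii \cite{Ish}.

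\section{Classical intersection theory of abelian quotients.}

\nt {\bf (2.1)\quad Chambers.}
From now on $X$ is as in Theorem 1. Write $P=\CC^N//T$ for the Cox presentation, with weights $D_1,\dots,D_N\in M$. Then $c=\sum D_i-\sum E_j$ and $n=N-r-s$. We view elements of $S={\rm Sym}(M_\CC)$ as polynomials $h(x)$ on $M^\vee_\CC$.

A {\it wall} is a hyperplane in $M_\RR$ spanned by some of the $D_i$ and $E_j$. A {\it chamber} is a component of the complement of the walls.

Each $A_t$ lies on at most one rational hyperplane. Indeed, if $A_t$ killed two independent classes in $M^\vee$, a nonzero integral combination of them would be killed by both $K$ and $A$. So the ray $A_t$ starts in a chamber and crosses finitely many walls, one at a time.

\medskip

\nt {\bf (2.2)\quad Residues.}
Let $\cA$ be a finite list of vectors $\pm D_i,\pm E_j$, repetitions allowed, contained in an open half-space. For $\theta$ in a chamber, $[\CC^{\cA}//_\theta T]$ is a compact toric orbifold, possibly empty. For $h\in S$ we write
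$$\int_\theta\frac{h}{\prod_{w\in\cA}w}:=\int_{[\CC^{\cA}//_\theta T]}h.$$
This is the Jeffrey-Kirwan residue. Only the part of the integrand of degree $-r$ contributes. The residue vanishes unless the cone spanned by $\cA$ contains $\theta$, and hence the whole chamber of $\theta$.

Let $\theta_-$ and $\theta_+$ lie in adjacent chambers separated by $\gamma^\perp$, with $\gamma$ primitive and $\theta_-\cdot\gamma>0$. Let $\theta_0$ be a point of their common facet lying on no other rational hyperplane. Put $M'=M\cap\gamma^\perp$ and choose $y\in M$ with $y\cdot\gamma=1$. Given an integrand $F$ as above, expand each factor $1/w$ with $w\notin M'$ in descending powers of $y$, and let $\Res_yF$ be the coefficient of $y^{-1}$.

\medskip

\nt {\bf (2.2.1)\quad Theorem (Kalkman, Paradan; see \cite{Kal}, \cite{BV}).}
$$\int_{\theta_-}F-\int_{\theta_+}F=\int'_{\theta_0}\Res_yF,$$
{\it where $\int'$ is the residue for the lattice $M'$ and the list $\cA\cap M'$.}

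\medskip

\nt {\bf (2.3)\quad Proposition.} {\it Suppose $0\le t<t_P$ and $A_t$ lies in a chamber. Let $P_t$ be the coarse space of $[\CC^N//_{A_t}T]$. Then the strict transform of $X$ in $P_t$ is the ample model $X_t$, and its class is $E_1\cdots E_s$. In particular $\vol(A_t)=\int_{X_t}A_t^n$.}

\medskip

\nt {\bf Proof:} Let $B$ be the sum of the $s$ divisors cutting out $X$. Nef classes on $P$ are base point free, so $B$ has simple normal crossings and $X$ meets the open torus. The minimal model program of $K_P+B$ with scaling of $A$ is toric, and its model at time $t$ is $P_t$ (\cite{CLS}, Ch.~15).

By \cite{KM}, 3.38 and 3.44, the pair $(P_t,B_t)$ is dlt, and the map back to $P$ is an isomorphism at the generic point of every lc center. By \cite{Kol}, 4.16, each component of the intersection of the $s$ strict transforms is a normal lc center of codimension $s$. This intersection is therefore the strict transform $X'$ of $X$, with multiplicity one.

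Take a common toric resolution, with maps $p$ to $P$ and $q$ to $P_t$. The divisors
$$F=p^*A_t-q^*A_t,\qquad F'=p^*(K_P+B)-q^*(K_{P_t}+B_t)$$
are effective and supported off the torus. Since $A$ is ample on $P$, the negativity lemma gives $p^*A\le q^*A$. Hence $F\le tF'$.

Now restrict to a resolution $\widetilde X$ of the strict transform of $X$. Adjunction (\cite{Kol}, 4.19) gives
$$p^*K_X=q^*(K_{X'}+{\rm Diff})+F'|_{\widetilde X},\qquad {\rm Diff}\ge0.$$
Let $\Gamma\subset\widetilde X$ be a prime divisor not contracted by $q$. Its discrepancy over $X$ is minus the sum of its coefficients in ${\rm Diff}$ and in $F'|_{\widetilde X}$. As $X$ is smooth, both coefficients vanish and $\Gamma$ is a divisor on $X$. So the map from $X$ to $X'$ is a birational contraction, and $F|_{\widetilde X}$ is exceptional over $X'$. Since $A_t$ is ample on $X'$, we have $X'=X_t$. \qed

\section{Genus zero Gromov-Witten theory.}

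\nt {\bf (3.1)\quad Givental's cone.}
We work over the completed semigroup ring of effective curve classes of $P$, possibly with formal parameters adjoined, with maximal ideal $\mathfrak m$. For $a\in M$ put
$$\partial_aQ^d=(a\cdot d)Q^d,\qquad \mathsf D_a=a+\hbar\partial_a.$$
Let $\{\phi_\mu\}$ and $\{\phi^\mu\}$ be dual bases of $H^{2*}(X)$. For $\tau\in H^{2*}(X)\otimes\mathfrak m$ define
$$L_\tau(\hbar)\alpha=\alpha+\sum_{d,k,\mu}\frac{Q^d}{k!}\Big\langle\alpha,\tau,\dots,\tau,\frac{\phi_\mu}{\hbar-\psi}\Big\rangle_{0,k+2,d}\phi^\mu.$$
Then $L_\tau1=1+\tau/\hbar+O(\hbar^{-2})$, and $J=L_01$ is the $J$-function $\sum Q^dJ_d$ of \cite{BCK}. We use the following standard identities, in which $\star_\tau$ is the big quantum product:
$$\hbar\frac{\partial L_\tau}{\partial\tau^\mu}=L_\tau\circ(\phi_\mu\star_\tau),\qquad \int_XL_\tau(\hbar)\alpha\wedge L_\tau(-\hbar)\alpha'=\int_X\alpha\wedge\alpha',$$
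$$\mathsf D_a\circ L_\tau=L_\tau\circ\nabla_a,\qquad\mbox{where}\quad \nabla_a=\hbar\partial_a+(a+\partial_a\tau)\star_\tau.$$

Let $\cL$ be the set of series $L_\tau p$, where $p$ has coefficients polynomial in $\hbar$ and $p=1$ modulo $\mathfrak m$. Up to a factor of $\hbar$ and a sign, this is Givental's cone. Its only element of the form $1+O(\hbar^{-2})$ is $J$.

\medskip

\nt {\bf (3.1.1)\quad Theorem (\cite{Giv}, \cite{CG}, \cite{CCIT}).} {\it The series $I=\sum Q^dI_d$, summed over effective $d$ and restricted to $X$, lies in $\cL$, where}
$$I_d(\hbar)=\prod_j\prod_{k=1}^{E_j\cdot d}(E_j+k\hbar)\cdot\prod_i\frac{\prod_{k\le0}(D_i+k\hbar)}{\prod_{k\le D_i\cdot d}(D_i+k\hbar)}.$$

Since $X$ need not be Fano, $I$ may be far from $J$. We correct it as follows.

\medskip

\nt {\bf (3.2)\quad Lemma.} {\it If $\Psi\in S[\hbar]$ and $\sigma$ is a formal parameter, then $\exp(\sigma\Psi(\mathsf D,\hbar)/\hbar)$ preserves $\cL$.}

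\medskip

\nt {\bf Proof:} For $f=L_\tau p$, the equation $\hbar\,\partial f/\partial\sigma=\Psi(\mathsf D,\hbar)f$ reads
$$\hbar\frac{\partial p}{\partial\sigma}+\frac{\partial\tau}{\partial\sigma}\star_\tau p=\Psi(\nabla,\hbar)p.$$
The class $p|_{\hbar=0}$ is invertible, so setting $\hbar=0$ determines $\partial\tau/\partial\sigma$. The equation then determines $\partial p/\partial\sigma$, with coefficients polynomial in $\hbar$. We can thus solve order by order in $\sigma$. \qed

\medskip

\nt {\bf (3.3)\quad Proposition.} {\it There is a series $\Phi=\sum_{\beta\ne0}Q^\beta\Phi_\beta(x,\hbar)$, with $\beta$ effective and $\Phi_\beta\in S[\hbar]$ homogeneous of degree $1-c\cdot\beta$, such that
$$J=\sum_dQ^d\,e^{\Phi(x+d\hbar,\hbar)/\hbar}I_d.$$
Moreover, if $\Phi_\beta\ne0$ and $0\le t<t_P$, then $A_t\cdot\beta>0$.}

\medskip

\nt {\bf Proof:} Apply (3.2) to monomials, and then substitute series in $Q$ for the parameters. This shows that the right side lies in $\cL$ for any $\Phi$.

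Choose $\Phi_\beta$ by induction on $A\cdot\beta$. The coefficient of $Q^\beta$ on the right is $\Phi_\beta|_X/\hbar$ plus an element of $H_{\rm amb}[\hbar^{\pm1}]$. This element is homogeneous of degree $-c\cdot\beta$ and depends only on the earlier choices. We choose $\Phi_\beta$ to make the sum $O(\hbar^{-2})$. The resulting series is $J$.

If $\Phi_\beta\ne0$ then $c\cdot\beta\le1$, and the last assertion is clear when $c\cdot\beta\le0$. When $c\cdot\beta=1$, the polynomial $\Phi_\beta$ is a constant, read off from the component in $H^0(X)$. That component of $I_d$ vanishes unless $D_i\cdot d\ge0$ for all $i$. So $\beta$ is the sum of such a class $d$ and of earlier classes $\beta'$ with $\Phi_{\beta'}\ne0$. Since $A_t$ is interior to the cone spanned by the $D_i$, either $d=0$ or $A_t\cdot d>0$. Induction finishes the proof. \qed

\section{Sums over linear sigma models.}

\nt {\bf (4.1)\quad A functional for each chamber.}
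For $t\ge0$, let $\cT_t$ be the completion of $S\otimes\Lambda$ for the valuation
$$v_t\Big(\sum h_bx^b\Big)=\min_b\big(v(h_b)+t|b|\big).$$
Thus $\cT_0\subset\cT_t$. For $a\in M$ and $d\in M^\vee$, set
$$\varphi=\Phi(x,0),\qquad\widehat a=a+\partial_a\varphi,$$
$$u=\exp\Big(2\frac{\partial\Phi}{\partial\hbar}(x,0)\Big),\qquad w_d=\exp\Big(\frac{\partial}{\partial\hbar}\varphi(x+d\hbar)\Big|_{\hbar=0}\Big).$$
Note that $w_{d+d'}=w_dw_{d'}$. Extend $a\mapsto\widehat a$ to a $\Lambda$-algebra homomorphism $g\mapsto\widehat g$.

Let $t<t_P$. For the classes $\beta$ occurring in $\Phi$, the numbers $A_t\cdot\beta$ are positive by (3.3). They tend to infinity, because $A_t\cdot\beta\ge A\cdot\beta-t$. By homogeneity, the series just defined lie in $\cT_t$, and there is $\eta>0$, independent of $d$, with
\begin{equation}\tag{4.1.1}
v_t(\widehat a-a)\ge t+\eta,\qquad v_t(u-1)\ge\eta,\qquad v_t(w_d-1)\ge\eta.
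\end{equation}

For every $d\in M^\vee$, effective or not, put
$$F_d=\prod_jE_j^{\,E_j\cdot d+1}\prod_iD_i^{-D_i\cdot d-1}.$$
It has degree $-r-n-c\cdot d$. As its list of denominators $\cA_d$ we take $D_i\cdot d+1$ copies of $D_i$ and $-E_j\cdot d-1$ copies of $-E_j$, whenever these numbers are positive. The sign of $-E_j$ matters: it makes every member of $\cA_d$ nonnegative on $d$. If $d_0$ is positive on all the $D_i$, then $d+\epsilon d_0$ is positive on $\cA_d$ for small $\epsilon>0$. So $\cA_d$ lies in an open half-space.

Suppose that $\theta=A_t$ lies in a chamber, with $t<t_P$. Define
$$Z_\theta(h)=\sum_{d\in M^\vee}Q^d\int_\theta h\,w_dF_d\qquad(h\in\cT_t).$$
The $d$th term vanishes unless $d$ is nonnegative on the whole chamber. In that case $A_t\cdot d\ge C^{-1}|d|$ for a constant $C>0$. Only the part of $hw_d$ of degree $n+c\cdot d$ contributes, so
\begin{equation}\tag{4.1.2}
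v\Big(Q^d\int_\theta h\,w_dF_d\Big)\ge v_t(h)-tn+A_t\cdot d.
\end{equation}
Hence $Z_\theta$ is well defined and continuous on $\cT_t$. Its restriction to $\cT_0$ depends only on the chamber.

\medskip

\nt {\bf (4.2)\quad Proposition.} {\it For $g\in S\otimes\Lambda$ we have $\int_Xg^\star=Z_A(u\widehat g)$.}

\medskip

\nt {\bf Proof:} First, only effective $d$ contribute to $Z_A$. Suppose $A$ is in the cone of $\cA_d$. Then some ample class $A+\sum b_jE_j$, with $b_j\ge0$, is in the cone of those $D_i$ with $D_i\cdot d\ge0$. The ample cone of $P$ is a GIT chamber, so it lies entirely in this cone. Hence $d$ is effective. In particular $E_j\cdot d\ge0$ for all $j$, and $P_d=[\CC^{\cA_d}//_AT]$ is the linear sigma model of $P$.

The loop rotation acts on $P_d$, and the coordinates have equivariant weights $D_i-k\hbar$ for $0\le k\le D_i\cdot d$. Put
$$\mathsf e_d=\prod_j\prod_{k=0}^{E_j\cdot d}(E_j-k\hbar)\cdot\prod_i\prod_{D_i\cdot d<k<0}(D_i-k\hbar).$$
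Givental's localization formula \cite{Giv} says that for $U\in S[\hbar]$,
$$\sum_{d'+d''=d}\int_XU(x+d'\hbar)\,I_{d'}(\hbar)\,I_{d''}(-\hbar)=\int_{P_d}U\,\mathsf e_d.$$
The right side is a polynomial in $\hbar$, whose value at $\hbar=0$ is $\int_AU|_{\hbar=0}F_d$.

We may assume $g\in S$. Differentiating the formula of (3.3) gives
$$g(\mathsf D)J=\sum_dQ^d\big(g_1e^{\Phi/\hbar}\big)(x+d\hbar,\hbar)\,I_d,$$
where $g_1$ has coefficients in $S[\hbar]$ and $g_1|_{\hbar=0}=\widehat g$. Therefore
$$\int_Xg(\mathsf D)J(\hbar)\wedge J(-\hbar)=\sum_dQ^d\int_{P_d}g_1\exp\Big(\frac{\Phi(x,\hbar)-\Phi(x-d\hbar,-\hbar)}{\hbar}\Big)\mathsf e_d.$$
By (3.1), the left side equals $\int_Xg(\nabla)1$, taken at $\tau=0$. Now set $\hbar=0$. The left side becomes $\int_Xg^\star$, and the exponential becomes $uw_d$. \qed

\medskip

\nt {\bf (4.3)\quad Crossing a wall.}
Suppose $0<t_0<t_P$ and $\theta_0=A_{t_0}$ lies on a wall. Let $Z_-$ and $Z_+$ be the functionals just before and just after $t_0$. We use the notation of (2.2), and write $x'$ for a basis of $M'$. Then $m=c\cdot\gamma$ is positive and $A\cdot\gamma=mt_0$.

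For small $\epsilon>0$, let $\cB$ be the completion of $\Lambda[y^{\pm1},x']$ for the monomial valuation with
$$v_\cB(y)=t_0,\qquad v_\cB(x')=t_0+\epsilon.$$
The inclusion $\cT_{t_0}\subset\cB$ does not decrease valuations. In this paragraph $o(1)$ denotes an element of $\cB$ of positive valuation.

The ratio $F_\gamma/F_0$ involves only weights outside $M'$. It therefore expands as $\kappa y^{-m}(1+o(1))$, with $\kappa$ a nonzero rational number. Put $\rho=Q^\gamma w_\gamma F_\gamma/F_0$, a unit of $\cB$ of valuation zero. By (4.1.1) we have $\widehat c=my(1+o(1))$, so
\begin{equation}\tag{4.3.1}
\frac{\widehat c^{\,m}}{m^m\kappa Q^\gamma}=\rho^{-1}(1+o(1)).
\end{equation}
For $h\in\Lambda[y^{\pm1},x']$, define
$$\delta_d(h)=Q^d\int'_{\theta_0}\Res_y(hF_d).$$

\nt {\bf (4.3.2)\quad Lemma.} {\it For $\epsilon$ small, $\delta(h)=\sum_d\delta_d(hw_d)$ defines a continuous functional on $\cB$. It satisfies $\delta(\rho h)=\delta(h)$, and $Z_-=Z_++\delta$ on $\cT_0$.}

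\medskip

\nt {\bf Proof:} Let $\bar d$ be the image of $d$ in $M^\vee/\ZZ\gamma$. Suppose that $\delta_d(h)\ne0$ for a monomial $h=y^a(x')^b$. There are three constraints, with a constant $C$ independent of $d$ and $h$.

\smallskip

$\bullet$ By degrees, $a+|b|=n+c\cdot d$.

$\bullet$ The cone of $\cA_d\cap M'$ contains $\theta_0$, and so contains a fixed neighborhood of $\theta_0$ in $M'_\RR$. Since $d$ is nonnegative there, $|\bar d|\le C\,\theta_0\cdot d$.

$\bullet$ The integer $|b|$ is at most the length of the list $\cA_d\cap M'$. This length grows at most linearly in $|\bar d|$, so $|b|\le C(1+\theta_0\cdot d)$.

\smallskip

\nt The first constraint gives
\begin{equation}\tag{4.3.3}
v(\delta_d(h))=t_0(a+|b|-n)+\theta_0\cdot d.
\end{equation}
For $\epsilon<1/(2C)$, the third then gives
$$v(\delta_d(h))\ge v_\cB(h)-t_0n-\tfrac12+\tfrac12\,\theta_0\cdot d.$$
So each $\delta_d$ extends continuously to $\cB$, with this uniform bound.

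Among all the monomials in $Q$ and $x$ that occur in the series $w_d$, only finitely many have valuation below a given bound. Also, $d$ is determined by $\bar d$ and $c\cdot d$. By the first two constraints, the sum defining $\delta$ converges on each monomial $h$. The uniform bound extends it to $\cB$.

We have $F_{d+\gamma}=F_dF_\gamma/F_0$ and $\cA_{d+\gamma}\cap M'=\cA_d\cap M'$. Hence
$$\delta_{d+\gamma}(hw_{d+\gamma})=\delta_d(\rho hw_d),$$
and summing over $d$ gives $\delta(h)=\delta(\rho h)$. The last assertion is (2.2.1), applied term by term. \qed

\section{Proof of Theorems 1 and 2 and an application}

\nt {\bf (5.1)\quad Proof of Theorem 1.}
We claim that whenever $0\le t<t_P$ and $A_t$ lies in a chamber,
\begin{equation}\tag{5.1.1}
\langle g\rangle_t=Z_{A_t}(u\widehat g)\qquad\mbox{for all}\ g\in S\otimes\Lambda.
\end{equation}
Cup product with $c$ is nilpotent, so all eigenvalues of $c\,\star$ have positive valuation. Thus $e_0=1$, and (4.2) is the case $t=0$.

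Both sides of (5.1.1) are locally constant away from finitely many times, namely the wall times and the valuations of the eigenvalues. Let $t_0<t_P$ be one of these, and take $\epsilon$ small. We assume (5.1.1) at $t_0-\epsilon$ and prove it at $t_0+\epsilon$. If $t_0$ is not a wall time, we have $Z_-=Z_+$ and put $\delta=0$.

Let $\chi(\lambda)$ be the monic factor of the characteristic polynomial of $c\,\star$ whose roots are the eigenvalues of valuation $t_0$. It has coefficients in $\Lambda$ because $\Lambda$ is complete. Define
$$\pi(\lambda)=\frac{\chi(\lambda)}{\chi(0)}\Big(1-\frac{\lambda^m}{m^m\kappa Q^\gamma}\Big),$$
omitting the last factor if $t_0$ is not a wall time. Let $\sigma_l$ be the $l$th iterate of the polynomial $3z^2-2z^3$. As $l\to\infty$, we have $\sigma_l(z)\to0$ if $z$ has positive valuation, and $\sigma_l(z)\to1$ if $z-1$ does.

Apply (5.1.1) at time $t_0-\epsilon$ to the polynomial $\sigma_l(\pi(c))g$. This gives
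$$\big\langle\sigma_l(\pi(c))\,g\big\rangle_{t_0-\epsilon}=Z_+\big(\sigma_l(\pi(\widehat c))\,u\widehat g\big)+\delta\big(\sigma_l(\pi(\widehat c))\,u\widehat g\big).$$
We let $l\to\infty$ in each of the three terms.

\smallskip

$\bullet$ If $\lambda$ is an eigenvalue of valuation $t_0$, then $\pi(\lambda)=0$. If its valuation is larger, then $\pi(\lambda)-1$ has positive valuation. So, on the image of $e_{t_0-\epsilon}$, the operator $\sigma_l(\pi(c\,\star))$ tends to $e_{t_0+\epsilon}$. The left side tends to $\langle g\rangle_{t_0+\epsilon}$.

\smallskip

$\bullet$ In $\cT_{t_0+\epsilon}$, the valuation of $\widehat c$ is at least $t_0+\epsilon$. So $\pi(\widehat c)-1$ has positive valuation there. The first term on the right tends to $Z_+(u\widehat g)$.

\smallskip

$\bullet$ In $\cB$, the element $\chi(\widehat c)/\chi(0)$ has nonnegative valuation. By (4.3.1), $\pi(\widehat c)$ is congruent modulo the ideal $(1-\rho)$ to an element of positive valuation. Since $\delta$ is continuous and kills this ideal, the second term tends to $0$.

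\smallskip

\nt This proves (5.1.1).

Now let $g\in S$ be homogeneous of degree $n$. By (4.1.1) and (4.1.2), the terms of $Z_{A_t}(u\widehat g)$ with $d\ne0$ have positive valuation. So does the contribution of $u\widehat g-g$ to the term $d=0$. Therefore, by (2.3),
$$\langle g\rangle_t\equiv\int_{A_t}gF_0=\int_{P_t}g\,E_1\cdots E_s=\int_{X_t}g.$$
Taking $g=A_t^n$ proves Conjecture 1 away from the wall times. It also holds at those times, because $e_t$ is right continuous in $t$ and the volume is continuous. \qed

\medskip

\nt {\bf (5.2)\quad Proof of Theorem 2.}
Let $t_0$ be one of the times in the statement. It is a wall time, and we keep the notation of (4.3).

The coefficients of the characteristic polynomial of $c\,\star$ on $H_{\rm amb}\otimes\Lambda$ are homogeneous for the grading $\deg Q^d=c\cdot d$. Suppose its Newton polygon has an edge of slope $t_0$, with leading monomials $Q^d$ and $Q^{d'}$ at the two ends. Then $A_{t_0}\cdot(d'-d)=0$, so $d'-d\in\ZZ\gamma$. The length $c\cdot(d'-d)$ of the edge is therefore a multiple of $c\cdot\gamma$. So it suffices to find one eigenvalue of valuation $t_0$.

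Suppose there is none. Then $\langle g\rangle_{t_0-\epsilon}=\langle g\rangle_{t_0+\epsilon}$ for all $g$. By Theorem 1, the intersection form does not change at $t_0$. Hence $s\le1$, and $X_t$ changes at $t_0$. By (5.1.1), $\delta(u\widehat g)=0$ for all $g$. These elements are dense in $\cT_0$ by (4.1.1), so $\delta$ vanishes on $\cT_0$.

We deduce that every $\delta_d$ is zero. If not, choose $d$ with $\delta_d\ne0$ and $\theta_0\cdot d$ minimal. This is possible by the second constraint in (4.3.2), and it determines $d$ modulo $\gamma$. Recall that $\delta_d$ kills all monomials of high degree in $x'$, and that
$$\delta_{d+l\gamma}\big((F_0/F_\gamma)^lh\big)=Q^{l\gamma}\delta_d(h).$$
So, after replacing $d$ by $d+l\gamma$ with $l$ large, there is a monomial $h\in S$ with $\delta_d(h)\ne0$. By (4.3.3) and (4.1.1), every other contribution to $\delta(h)$ has larger valuation. Hence $\delta(h)\ne0$, a contradiction.

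Let $F'_d$ be the product of the factors of $F_d$ with weights in $M'$. The other factors are units in $\cB$, so we have shown that
\begin{equation}\tag{5.2.1}
\int'_{\theta_0}h(x')F'_d=0\qquad\mbox{for all}\ d\ \mbox{and all polynomials}\ h.
\end{equation}
Let $I_0=\{i:D_i\in M'\}$, and let $P'$ be the $\theta_0$-quotient of $\CC^{I_0}$ by $T/\gamma(\CC^*)$. It is nonempty, since otherwise $P_t$ would not change at $t_0$. If $s=0$, or if $s=1$ and $E_1\notin M'$, then (5.2.1) fails for $d=0$. So $s=1$ and $E_1\in M'$. There are two cases.

\smallskip

$\bullet$ Suppose $E_1$ is not in the cone spanned by $\{D_i:i\in I_0\}$. Choose $d$ nonnegative on that cone, with $E_1\cdot d\le-2$. Then $F'_d$ has constant numerator, and the cone of its denominators contains $\theta_0$. So (5.2.1) fails.

\smallskip

$\bullet$ Suppose $E_1$ is in that cone. Since $E_1$ is nef on $P$, the polytope $\{a\in\RR^N_{\ge0}:\sum a_iD_i=E_1\}$ has integral vertices. Its face supported on $I_0$ is nonempty, so the general equation $f$ of $X$ restricts to a nonzero section on $P'$. If this section had a zero, then (5.2.1) would fail for $d=0$, with $h$ a power of an ample class. So $f$ has no zero on the $\theta_0$-semistable locus of $\CC^{I_0}$.

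Every point of $\CC^N$ whose stability changes at $\theta_0$ has a limit in that locus under $\gamma$ or $-\gamma$. Since $f$ is $\gamma$-invariant, it does not vanish at such a point. Thus $X_t$ does not change at $t_0$.

\smallskip

\nt Both cases are impossible, so the eigenvalue exists. Finally, $H_{\rm amb}$ is spanned by polynomials of degree at most $n$ in $r$ variables, which gives the last inequality. \qed

\medskip

\nt {\bf (5.3)\quad Nonabelian quotients.}
Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$, and let $\Delta\in S$ be the product of all its roots. Suppose that the action of $T$ on $V=\CC^N$ extends to a linear action of $G$, and that $E_1,\dots,E_s$ are the weights of a representation $E$ of $G$. Let $Y\subset V$ be the zero scheme, of codimension $s$, of an equivariant polynomial map $V\to E$.

Let $A^0$ be a character of $G$ that is ample on $P=V//T$. Assume that $G$ acts freely on the $A^0$-semistable locus of $V$, that $X_G=Y//_{A^0}G$ is smooth and connected, and that the unstable locus has codimension at least $2$ in $Y$. Put $n'=\dim X_G$. The canonical class of $X_G$ is given by the same character $K$.

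\medskip

\nt {\bf (5.3.1)\quad Corollary.} {\it Let $t\geq0$. Suppose $\theta=A^0+tK$ is big on $P$ and has no strictly $T$-semistable points in $V$. Then for very general $A$ close to $A^0$,
$$\vol_{X_G}(\theta)\equiv\frac1{|W|}\big\langle\Delta\,\theta^{\,n'}\big\rangle_t,$$
where the right side is computed on the abelian complete intersection $X$.}

\medskip

\nt {\bf Proof:} The scheme $Y$ is Cohen-Macaulay, and is smooth and connected off a subset of codimension $2$. So it is normal and irreducible, and sections on $X_G$ of the line bundle given by a character are the semi-invariant functions on $Y$. Consequently $\vol_{X_G}(\theta)$ is the degree of $\theta$ on $Y//_\theta G$.

This quotient is the zero locus of a regular section of $E$ on the orbifold $V//_\theta G$. Martin's formula for orbifolds \cite{Mar} gives
$$\vol_{X_G}(\theta)=\frac1{|W|}\int_{V//_\theta T}\Delta\,\theta^{\,n'}E_1\cdots E_s.$$
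For $A$ close to $A^0$, the classes $\theta$ and $A_{t'}$ define the same quotient by $T$ for all $t'$ near $t$. Apply Theorem 1 and (2.3) at a time $t'$ slightly larger than $t$, for which $e_{t'}=e_t$. \qed

\begin{thebibliography}{BGKM}
\bibitem[AS]{AS} P. Acosta and M. Shoemaker, {\it Gromov-Witten theory of toric birational transformations}, IMRN (2020).
\bibitem[BCK]{BCK} A. Bertram, I. Ciocan-Fontanine and B. Kim, {\it Gromov-Witten invariants for abelian and nonabelian quotients}, J. Algebraic Geom. 17 (2008).
\bibitem[BGKM]{BGKM} M. Brockhof, G. Galindo, L. Katzarkov and P. A. Muniz Martins, {\it On the atomic decomposition of complete intersections in toric varieties}, arXiv:2611.16068.
\bibitem[BM]{BM} V. Batyrev and E. Materov, {\it Toric residues and mirror symmetry}, Mosc. Math. J. 2 (2002).
\bibitem[BV]{BV} A. Boysal and M. Vergne, {\it Paradan's wall crossing formula for partition functions and Khovanskii-Pukhlikov differential operator}, Ann. Inst. Fourier 59 (2009).
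\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, {\it Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem[CFK]{CFK} I. Ciocan-Fontanine and B. Kim, {\it Big $I$-functions}, Adv. Stud. Pure Math. 69 (2016).
\bibitem[CG]{CG} T. Coates and A. Givental, {\it Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).
\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, {\it Toric Varieties}, AMS, 2011.
\bibitem[Giv]{Giv} A. Givental, {\it A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998).
\bibitem[GW]{GW} E. Gonz\'alez and C. Woodward, {\it Quantum cohomology and toric minimal model programs}, Adv. Math. 353 (2019).
\bibitem[Iri1]{Iri1} H. Iritani, {\it Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).
\bibitem[Iri2]{Iri2} H. Iritani, {\it Global mirrors and discrepant transformations for toric Deligne-Mumford stacks}, arXiv:1906.00801.
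\bibitem[Ish]{Ish} S. Ishii, {\it The minimal model theorem for divisors of toric varieties}, Tohoku Math. J. 51 (1999).
\bibitem[Kal]{Kal} J. Kalkman, {\it Cohomology rings of symplectic quotients}, J. Reine Angew. Math. 458 (1995).
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\it Birational Geometry of Algebraic Varieties}, Cambridge, 1998.
\bibitem[Kol]{Kol} J. Koll\'ar, {\it Singularities of the Minimal Model Program}, Cambridge, 2013.
\bibitem[Mar]{Mar} S. Martin, {\it Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem[MP]{MP} D. Morrison and M. R. Plesser, {\it Summing the instantons: quantum cohomology and mirror symmetry in toric varieties}, Nuclear Phys. B 440 (1995).
\bibitem[SV]{SV} A. Szenes and M. Vergne, {\it Toric reduction and a conjecture of Batyrev and Materov}, Invent. Math. 158 (2004).
\bibitem[Wu]{Wu} J. Wu, {\it On the symplectic deformation invariance of Kodaira dimension for threefolds}, arXiv:2611.37066.
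\end{thebibliography}

\end{document}
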